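\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ap}{A^p_\omega}
\newcommand{\ddb}{\overline{\partial}\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An elementary proof of the radicality property]
{An elementary proof of the radicality property for symbols of bounded
Volterra operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30H20, 30H10, 47G10, 31A05}
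\keywords{Volterra-type operator, weighted Bergman space, radicality
property, subharmonic function}

\begin{abstract}
Cascante, F\`abrega, Pascuas and Pel\'aez showed that if the Volterra-type
operator $T_{g^n}$ is bounded on a Bergman space $\Ap$, where $\omega$ is
any radial weight and $0<p<\infty$, then so is $T_{g^m}$ for $m<n$, and
$\|T_{g^m}\|^{1/m}\lesssim\|T_{g^n}\|^{1/n}$. We prove this theorem by
applying the mean value inequality to one explicit subharmonic function.
The argument uses neither tent spaces nor compositions of paraproducts,
and its constant depends only on $p$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Hol$ for the space of analytic functions on the unit disc $\D$,
and $dA$ for normalized area measure. By a \emph{radial weight} we mean an
integrable function $\omega\ge0$ on $\D$ with $\omega(z)=\omega(|z|)$ and
$0<\int_r^1\omega(t)\,dt<\infty$ for $0\le r<1$. Given $0<p<\infty$ and
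$f\in\Hol$, put $M_p^p(r,f)=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta$
and
\begin{equation}\label{eq:norm}
\|f\|_{\Ap}^p=\int_\D|f|^p\omega\,dA=2\int_0^1M_p^p(r,f)\,\omega(r)\,r\,dr.
\end{equation}
The Bergman space $\Ap$ is defined by the finiteness of this quantity. Each
symbol $g\in\Hol$ induces a \emph{Volterra-type operator}
\[
T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta\qquad(f\in\Hol,\ z\in\D),
\]
and $\TT(\Ap)$ is the space of those $g$ for which
\[
\|g\|_{\TT(\Ap)}:=\sup\{\|T_gf\|_{\Ap}:\|f\|_{\Ap}=1\}<\infty.
\]

Following \cite{CFPP}, we say that $X\subset\Hol$ has the \emph{radicality
property} when the conditions $g\in\Hol$ and $g^n\in X$ force $g^m\in X$
for all positive integers $m<n$. The model case is the Bloch space $\B$,
which equals $\TT(\Ap)$ for the standard weights.

\begin{lettertheorem}[{\cite[Section~2]{ACFPP1}}]\label{thm:A}
The Bloch space has the radicality property.
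\end{lettertheorem}

Theorem~\ref{thm:A} and its extensions to real exponents in
\cite[Section~2]{ACFPP2} are proved with conformally invariant seminorms.
For smooth rapidly decreasing weights there is a direct argument in
\cite{CFPP2}, based on a Lipschitz-type description of the symbols. All
these proofs start from a concrete description of $\TT(\Ap)$. Cascante,
F\`abrega, Pascuas and Pel\'aez managed without one, and settled the case
of an arbitrary radial weight in \cite[Theorem~1.1]{CFPP}. Our purpose is to
give a short proof of their theorem, which we state with the uniform
constant that this proof provides.

\begin{theorem}\label{thm:main}
For each $0<p<\infty$ there is a constant $c_p$ such that, for every radial
weight $\omega$ and all $m,n\in\N$ with $m<n$,
\[
\|g^m\|_{\TT(\Ap)}^{1/m}\le c_p^{1/m}\,\|g^n\|_{\TT(\Ap)}^{1/n}
\qquad(g\in\Hol).
\]
In particular, $\TT(\Ap)$ has the radicality property.
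\end{theorem}

The proof in \cite{CFPP}, the only earlier one that we know in this
generality, takes place in the algebra generated by $T_g$ and its companion
paraproducts. Calder\'on's area theorem, the non-tangential maximal theorem
and an approximation by dilated operators give
$\|T_g^k\|\simeq\|T_g\|^k$. Iterated commutators then yield the case $m=1$,
and the other cases follow by induction from a decomposition of words in
the paraproducts. That method also gives results on general compositions
\cite[Theorems~1.2--1.4]{CFPP}, which are not considered here.

Our starting point is that $|(T_{g^m}f)'|\le|(T_{g^n}f)'|$ wherever
$|g|>1$. The next result says that the rest of the disc costs no more than
the norm of $f$.

\begin{theorem}\label{thm:key}
For each $0<p<\infty$ there is a constant $C_p$ with the following property.
If $f,G,H\in\Hol$ satisfy
\begin{equation}\label{eq:hyp}
|fG'|\le|H'|\quad\text{on the set }\{z\in\D:|\re G(z)|>1\},
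\end{equation}
then
\begin{equation}\label{eq:key}
M_p^p(r,T_Gf)\le C_p\bigl(M_p^p(r,f)+M_p^p(r,H)\bigr)\qquad(0<r<1).
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} follows by rescaling $g$ and integrating in $r$.
The proof of Theorem~\ref{thm:key} treats all $p$ at once. Beyond the chain
rule and the Cauchy--Schwarz inequality, it uses only that a $C^2$ function
with nonnegative Laplacian satisfies the sub-mean value inequality.

We combine two known devices. Proving an $L^p$ inequality by comparing
Laplacians of $p$-th powers goes back to P.~Stein's proof of the M.~Riesz
theorem \cite{Stein}; see also \cite{Essen}. The probabilistic counterpart
is Burkholder's method. In particular, if $|fG'|\le|H'|$ on all of $\D$,
then \eqref{eq:key} is a case of the differential subordination inequality
for conformal martingales, whose sharp form is in \cite{BO}. The second
device is to multiply $|f|^2$ by $e^u$, with $u$ bounded, so that
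$|f|^2\Delta u$ appears in the Laplacian. This is how Uchiyama's lemma is
proved; see \cite[Lemma~1.1]{PTW} or \cite[Lemma~4.1]{Knese}. There $u$ is
subharmonic. We take $u=-\cos(\re G)$, which is subharmonic where
$|\re G|<1$, and we use \eqref{eq:hyp} to absorb the negative part of
$\Delta u$.

Section~\ref{sec:prelim} contains the computation of a Laplacian.
Theorems~\ref{thm:key} and~\ref{thm:main} are proved in
Sections~\ref{sec:key} and~\ref{sec:main}, respectively, and two
by-products are recorded in Section~\ref{sec:further}.

\section{Preliminary results}\label{sec:prelim}

Let $\partial=\partial/\partial z$ and
$\overline\partial=\partial/\partial\overline z$, so that $\Delta=4\ddb$.
From now on $0<p<\infty$ is fixed, and
\[
s=p/2,\qquad\alpha=\min(1,s),\qquad\beta=\max(1,s).
\]

\begin{lemma}\label{lem:laplacian}
Let $f,h_1,h_2\in\Hol$, let $u\in C^2(\D)$ be real-valued, and let
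$\delta>0$. Define
\begin{align*}
Y&=\delta+e^u|f|^2+|h_1|^2+|h_2|^2,\\
Q&=e^u|f'+f\partial u|^2+|h_1'|^2+|h_2'|^2,\\
R&=e^u|f|^2\,\ddb u.
\end{align*}
Then
\[
\alpha Q+R\le\frac{\ddb(Y^s)}{sY^{s-1}}\le\beta Q+R.
\]
\end{lemma}

\begin{proof}
Differentiation gives
\[
\partial Y=e^u\overline f\,(f'+f\partial u)+\overline{h_1}h_1'
+\overline{h_2}h_2'\qquad\text{and}\qquad\ddb Y=Q+R.
\]
By the first identity and the Cauchy--Schwarz inequality,
$0\le|\partial Y|^2/Y\le Q$. By the second identity and the chain rule,
\[
\frac{\ddb(Y^s)}{sY^{s-1}}=Q+R+(s-1)\frac{|\partial Y|^2}{Y},
\]
which therefore lies between $Q+R$ and $sQ+R$.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

Let $F=T_Gf$, so that $F'=fG'$ and $F(0)=0$, and let $u=-\cos(\re G)$.
Since $\ddb u=-\frac14u|G'|^2$, the function $R$ of
Lemma~\ref{lem:laplacian} is
\[
R=-\tfrac14ue^u|F'|^2.
\]
We have $|u|\le1$, and so $|R|\le\frac34|F'|^2$ on $\D$. At points where
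$|\re G|\le1$ we have $-1\le u\le-\frac12$, and so $R\ge\frac1{24}|F'|^2$.
At all other points $|F'|\le|H'|$, by \eqref{eq:hyp}. Thus
\begin{equation}\label{eq:R}
\tfrac1{24}|F'|^2-|H'|^2\le R\le|F'|^2\qquad\text{on }\D.
\end{equation}

Fix $\delta>0$ and, for $0\le t\le1$, set
\begin{align*}
Y_t&=\delta+e^u|f|^2+\tfrac2\alpha|H|^2+t|F|^2,\\
Q_t&=e^u|f'+f\partial u|^2+\tfrac2\alpha|H'|^2+t|F'|^2.
\end{align*}
Since $|H'|^2\le\frac\alpha2Q_0$ and $Q_1=Q_0+|F'|^2$, estimate
\eqref{eq:R} gives
\[
\alpha Q_t+R\ge\tfrac\alpha2Q_0+\tfrac1{24}|F'|^2\ge\tfrac\alpha{24}Q_1
\qquad\text{and}\qquad\beta Q_t+R\le2\beta Q_1.
\]
Hence Lemma~\ref{lem:laplacian}, with $h_1=\sqrt{2/\alpha}\,H$ and
$h_2=\sqrt t\,F$, shows that
\begin{equation}\label{eq:twosided}
\frac\alpha{24}\,Q_1\le\frac{\ddb(Y_t^s)}{sY_t^{s-1}}\le2\beta\,Q_1
\qquad(0\le t\le1).
\end{equation}
The point is that these bounds do not depend on $t$, so we may compare
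$t=1$ with a small value of $t$.

Let $K=48\beta/\alpha$, and define $\eps\in(0,1)$ by
$2^sK\eps^\alpha=\frac12$. Both numbers depend only on $p$. We claim that
\[
W=K\eps^{\alpha-s}\,Y_\eps^s-Y_1^s
\]
is subharmonic on $\D$. Indeed,
$Y_1^{s-1}\le\eps^{\alpha-s}Y_\eps^{s-1}$: for $s\le1$ this follows from
$Y_1\ge Y_\eps$, and for $s>1$ from $Y_1\le Y_\eps/\eps$. So, by
\eqref{eq:twosided},
\[
\ddb(Y_1^s)\le2\beta s\,Y_1^{s-1}Q_1
\le2\beta s\,\eps^{\alpha-s}Y_\eps^{s-1}Q_1
\le K\eps^{\alpha-s}\,\ddb(Y_\eps^s),
\]
as claimed. Moreover, $W(0)\ge0$, because $Y_\eps(0)=Y_1(0)$ and
$K\eps^{\alpha-s}\ge1$. Therefore the mean of $W$ over each circle $|z|=r$,
$0<r<1$, is nonnegative.

On the other hand, $Y_\eps^s\le2^s(Y_0^s+\eps^s|F|^p)$ and
$Y_1^s\ge|F|^p$, so the choice of $\eps$ gives
\[
W\le\tfrac12\bigl(\eps^{-s}Y_0^s-|F|^p\bigr).
\]
Taking means, we obtain
\[
M_p^p(r,F)\le\frac{\eps^{-s}}{2\pi}\int_0^{2\pi}Y_0(re^{i\theta})^s\,d\theta.
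\]
Finally, $Y_0\le\delta+\frac6\alpha\max(|f|^2,|H|^2)$, and letting
$\delta\to0$ proves \eqref{eq:key} with $C_p=(6/(\alpha\eps))^s$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Given $f,g\in\Hol$ and $\lambda>0$, take $G=(g/\lambda)^m$ and
$H=\lambda^{-n}T_{g^n}f$. Then
\[
H'=\frac nm\Bigl(\frac g\lambda\Bigr)^{n-m}fG'.
\]
Since $|g|>\lambda$ wherever $|\re G|>1$, condition \eqref{eq:hyp} holds.
Integrating \eqref{eq:key} as in \eqref{eq:norm}, we get
\begin{equation}\label{eq:additive}
\|T_{g^m}f\|_{\Ap}^p\le C_p\,\lambda^{mp}
\Bigl(\|f\|_{\Ap}^p+\lambda^{-np}\|T_{g^n}f\|_{\Ap}^p\Bigr).
\end{equation}
We may assume that $\|g^n\|_{\TT(\Ap)}<\infty$. If
$\lambda^n>\|g^n\|_{\TT(\Ap)}$, then \eqref{eq:additive} gives
$\|g^m\|_{\TT(\Ap)}\le c_p\lambda^m$, where $c_p=(2C_p)^{1/p}$. The theorem
follows on letting $\lambda^n$ decrease to $\|g^n\|_{\TT(\Ap)}$. \qed

\section{Further results}\label{sec:further}

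Estimate \eqref{eq:additive} concerns a single function $f$ and does not
require any operator to be bounded. For this reason it yields somewhat more
than Theorem~\ref{thm:main}.

\begin{corollary}
Let $\omega$ be a radial weight, $0<p<\infty$, $g\in\Hol$, and $m,n\in\N$
with $m<n$.
\begin{enumerate}
\item[\textsf{a)}] If $f$ and $T_{g^n}f$ belong to $\Ap$, then
\[
\|T_{g^m}f\|_{\Ap}\le c_p\,\|f\|_{\Ap}^{1-m/n}\,\|T_{g^n}f\|_{\Ap}^{m/n}.
\]
\item[\textsf{b)}] If $T_{g^n}$ is compact on $\Ap$, then so is $T_{g^m}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In \textsf{a)} we may assume that $f\not\equiv0$, and then we let
$\lambda^n$ decrease to $\|T_{g^n}f\|_{\Ap}/\|f\|_{\Ap}$ in
\eqref{eq:additive}. For \textsf{b)}, take a bounded sequence $(f_j)$ in
$\Ap$ and pass to a subsequence along which $T_{g^n}f_j$ converges. By
\textsf{a)}, applied to $f_j-f_k$, the sequence $(T_{g^m}f_j)$ is Cauchy,
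and so it converges in the complete space $\Ap$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACFPP1}
A.~Aleman, C.~Cascante, J.~F\`abrega, D.~Pascuas and J.~\'A.~Pel\'aez,
\emph{Composition of analytic paraproducts},
J. Math. Pures Appl. \textbf{158} (2022); arXiv:2111.08540.

\bibitem{ACFPP2}
A.~Aleman, C.~Cascante, J.~F\`abrega, D.~Pascuas and J.~\'A.~Pel\'aez,
\emph{Words of analytic paraproducts on Hardy and weighted Bergman spaces},
J. Math. Pures Appl. \textbf{188} (2024); arXiv:2311.05972.

\bibitem{BO}
R.~Ba\~nuelos and A.~Os\c{e}kowski,
\emph{Burkholder inequalities for submartingales, Bessel processes and
conformal martingales}, arXiv:1112.0551.

\bibitem{CFPP}
C.~Cascante, J.~F\`abrega, D.~Pascuas and J.~\'A.~Pel\'aez,
\emph{On the radicality property for spaces of symbols of bounded Volterra
operators}, J. Funct. Anal. \textbf{287} (2024); arXiv:2402.16997.

\bibitem{CFPP2}
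C.~Cascante, J.~F\`abrega, D.~Pascuas and J.~\'A.~Pel\'aez,
\emph{Words of analytic paraproducts on Bergman spaces induced by smooth
rapidly decreasing weights}, arXiv:2504.09105.

\bibitem{Essen}
M.~Ess\'en,
\emph{A superharmonic proof of the M.~Riesz conjugate function theorem},
Ark. Mat. \textbf{22} (1984), 241--249.

\bibitem{Knese}
G.~Knese,
\emph{Uchiyama's lemma and the John--Nirenberg inequality},
arXiv:1201.5354.

\bibitem{PTW}
S.~Petermichl, S.~Treil and B.~D.~Wick,
\emph{Carleson potentials and the reproducing kernel thesis for embedding
theorems}, Illinois J. Math. \textbf{51} (2007); arXiv:math/0701851.

\bibitem{Stein}
P.~Stein,
\emph{On a theorem of M.~Riesz},
J. London Math. Soc. \textbf{8} (1933), 242--247.

\end{thebibliography}

\end{document}
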